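\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\itlog}{itlog}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{An Ax--Schanuel Theorem for Iterative Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
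We prove that the iterative logarithms of pairwise non-commuting meromorphic functions, other than M\"obius transformations, are differentially independent over the ring of convergent power series. This is a special case of an Ax--Schanuel inequality for iterative logarithms of parabolic germs and their derivatives, evaluated at arbitrary formal power series. The inequality accounts for analytic as well as algebraic relations. It is sharp, and its hypotheses are necessary.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\noindent
The old problem of defining iterates of non-integral order has a formal solution for every germ
\begin{equation}\label{germ}
f(z)=z+cz^p+\cdots\in\C\{z\}\qquad(p\geq 2,\ c\neq 0).
\end{equation}
Indeed, Julia's equation $\phi(f(z))=f'(z)\phi(z)$ is solved by exactly one formal series $\phi=cz^p+\cdots$, the \emph{iterative logarithm} $\itlog(f)$, and the formal flow $f^{[s]}$ of the vector field $\phi\,d/dz$ interpolates the iterates of $f$. We have $\itlog(f^{[s]})=s\itlog(f)$, and two germs of the form \eqref{germ} commute if and only if their iterative logarithms are proportional.

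The work of Erd\H{o}s and Jabotinsky \cite{EJ}, Baker \cite{Baker64} and Szekeres \cite{Szekeres} shows that $\itlog(f)$ diverges when $f$ is meromorphic in $\C$ and not a M\"obius transformation. Aschenbrenner and Bergweiler \cite[Theorem~1]{AB} proved that for entire $f$ it satisfies no algebraic differential equation with entire coefficients. Under a hypothesis on the singular values of $f$ they could allow coefficients in $\C\{z\}$ \cite[Theorem~2]{AB}, and they asked whether this is possible for all transcendental entire $f$.

Here we study relations among several iterative logarithms, and we do not require the relations to be polynomial. Call $y_1,\dots,y_n\in\C[[z]]$ \emph{strongly independent} if, for every $r$, no non-zero convergent power series vanishes at
\[
\big(z,\ y_j^{(l)}(z)-y_j^{(l)}(0)\ :\ 1\leq j\leq n,\ 0\leq l<r\big).
\]
Such series are in particular \emph{differentially independent over $\C\{z\}$}; that is, the $y_j^{(l)}$ are algebraically independent over $\C\{z\}$.

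\begin{theorem}\label{thm1}
Let $f_1,\dots,f_n$ be meromorphic in $\C$, of the form \eqref{germ}, and not M\"obius transformations. The following are equivalent:
\begin{enumerate}
\item[(a)] $\itlog(f_1),\dots,\itlog(f_n)$ are strongly independent;
\item[(b)] $\itlog(f_1),\dots,\itlog(f_n)$ are differentially independent over $\C\{z\}$;
\item[(c)] no two of $f_1,\dots,f_n$ commute;
\item[(d)] no two of $f_1,\dots,f_n$ have a common iterate.
\end{enumerate}
\end{theorem}

The case $n=1$ contains both theorems of \cite{AB} and answers the question just mentioned. The functions $z+z^2$, $e^z-1$, $\sin z$ and $ze^z$ are treated one at a time in \cite{AB}. By Theorem~\ref{thm1}, their four iterative logarithms are strongly independent.

Our main result allows each iterative logarithm its own argument, which may be a divergent series in several variables. It is an analogue of the theorem of Ax \cite{Ax} on the exponential function. Three definitions are needed to state it.

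First, a germ \eqref{germ} is \emph{exceptional} if there is an integer $m\geq1$ such that the functions $e^{2\pi i m\Phi}$, where $\Phi$ runs through the Fatou coordinates of $f$, are M\"obius transforms of one another on the overlaps of adjacent petals. Their Schwarzian derivatives then fit together, so that $\phi=\itlog(f)$ satisfies
\begin{equation}\label{schwarz}
(\phi')^2-2\phi\phi''+4\pi^2m^2=R\,\phi^2
\end{equation}
with $R$ meromorphic at $0$. These are in essence the unitary and binary germs of \'Ecalle, which occur in Casale's classification \cite{Casale} of germs with a non-trivial $D$-envelope. Meromorphic functions in $\C$ other than M\"obius transformations are never exceptional; see Lemma~\ref{nonexc}.

Second, let $f_1,\dots,f_n$ be germs of the form \eqref{germ}, not necessarily distinct, and let $u_1,\dots,u_n\in\C[[z_1,\dots,z_d]]$ be non-zero series without constant term. Put
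\[
\phi_j=\itlog(f_j),\qquad \eta_j=\frac{du_j}{\phi_j(u_j)} .
\]
For $j\neq k$ we say that $u_j$ and $u_k$ are \emph{linked} if both of the following hold: $\eta_j=q\eta_k$ for some $q\in\Q$, and $H(u_j,u_k)=0$ for some non-zero $H\in\C\{X,Y\}$. Geometrically, $(u_j,u_k)$ lies on a germ of an analytic curve invariant under $(f_j^a,f_k^b)$ for some non-zero integers $a$, $b$.

Third, an \emph{analytic subring} of $\C[[z_1,\dots,z_d]]$ is a ring
\[
A=\big\{H(w_1,\dots,w_N): H\in\C\{v_1,\dots,v_N\}\big\},
\]
where the \emph{generators} $w_\nu$ are formal series without constant term. We write $\dim A$ for its Krull dimension and $\rank A$ for the rank of the Jacobian matrix of the generators over the fraction field of $\C[[z_1,\dots,z_d]]$. Thus $\dim A$ is the dimension of the smallest analytic germ containing $w=(w_1,\dots,w_N)$, and $\dim A\leq\trdeg_\C\C(w)$.

\begin{theorem}\label{thm2}
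Suppose that no $f_j$ is exceptional and no two of $u_1,\dots,u_n$ are linked. Let $r\geq1$, and let $A$ be an analytic subring over which all $u_j$ and $\phi_j^{(l)}(u_j)$, $0\leq l<r$, are algebraic. Then
\begin{equation}\label{AS}
\dim A\geq nr+\rank A .
\end{equation}
In particular,
\[
\trdeg_\C\C\big(u_j,\phi_j^{(l)}(u_j):1\leq j\leq n,\ 0\leq l<r\big)\geq nr+\rank\frac{\partial(u_1,\dots,u_n)}{\partial(z_1,\dots,z_d)} .
\]
\end{theorem}

The last inequality is an equality when the $u_j$ are polynomials. If either hypothesis is violated, then \eqref{AS} fails for large $r$ and suitable $A$; see the remark ending Section~\ref{pf2}.

Since divergent arguments are permitted, Theorem~\ref{thm2} also applies to formal conjugacies.

\begin{theorem}\label{thm3}
Let $f_0,\dots,f_n$ be non-exceptional germs of the form \eqref{germ}. Let $g_0=z$, and let $g_1,\dots,g_n\in z\C[[z]]$ satisfy $g_j'(0)\neq0$ and $g_j\circ f_0=f_j\circ g_j$. If $g_j\circ g_k^{-1}$ diverges whenever $0\leq j<k\leq n$, then $\itlog(f_0),g_1,\dots,g_n$ are strongly independent.
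\end{theorem}

For example, let $f(z)=e^z-1$. Baker \cite{Baker58} showed that $f^{[s]}$ diverges for $s\in\R\setminus\Z$. Hence $\itlog(f),f^{[s_1]},\dots,f^{[s_n]}$ are strongly independent if $0<s_1<\dots<s_n<1$.

\medskip

The proof of Theorem~\ref{thm2} runs as follows. We reduce to the case where the generators of $A$ are series in one variable which solve a non-degenerate system of equations. They can then be summed on sectors, and the sums satisfy the same relations as the series. Comparing adjacent sectors produces derivations which preserve these relations. Finally, the Lie algebra generated by these derivations supplies $nr$ independent tangent vectors, unless two arguments are linked.

The closest precedent in method is the work of Rolin, Sanz and Sch\"afke \cite{RSS}. They used the relative Watson lemma and the Stokes phenomenon to prove analytic independence of divergent solutions of certain differential equations, evaluated at suitable polynomials. Our derivations are a version of the alien derivations in \'Ecalle's bridge equation \cite{Ecalle}, and we obtain them from Stokes automorphisms in the manner of Martinet and Ramis \cite{MarR}. For the principle that a large Galois group leads to an Ax--Schanuel inequality, in the setting of algebraic connections, see \cite{BCFN}.

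\subsection*{Conventions and notations}
The letter $i$ denotes $\sqrt{-1}$. Unless stated otherwise, $j,k$ range over $\{1,\dots,n\}$ and $l$ over $\N=\{0,1,\dots\}$. Directions are real numbers, and sectors lie on the Riemann surface of the logarithm. Assertions about a sector are meant for each closed subsector of sufficiently small radius.

\section{Preliminaries}\label{prelims}

\noindent
We collect the facts about parabolic germs, asymptotics and formal implicit functions used later, and show that the property of not being linked survives approximation and restriction to arcs.

\subsection{Fatou coordinates and horn maps}\label{fatou}
For the following see \cite{Ecalle,Malgrange,Voronin} or \cite[\S21]{IY}. It is convenient to multiply Fatou coordinates by $2\pi i$. Let $f$ be as in \eqref{germ}, let $\phi=\itlog(f)$, and let $\alpha$ be the primitive of $2\pi i/\phi$ which is the sum of a term $\lambda\log z$ and a formal Laurent series without constant term. A direction is \emph{singular} if the leading term of $\alpha$ is real on it.

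Consecutive singular directions differ by $\pi/(p-1)$, and their mean $\theta_*$ is an attracting or repelling direction of $f$. On the sector $\lvert\arg z-\theta_*\rvert<\pi/(p-1)$ there is a holomorphic solution of $y\circ f=y+2\pi i$ with asymptotic expansion $\alpha$. We denote it by $\alpha^\theta$, for any $\theta$ strictly between the two singular directions. Then $\phi^\theta=2\pi i/(\alpha^\theta)'$ has the expansion $\phi$, and these expansions may be differentiated. The function $\alpha^\theta-\lambda\log z$ does not change if $2\pi$ is added to both $\theta$ and $\arg z$. In the attracting case, $\alpha^\theta$ maps a petal conformally onto an upper half-plane.

Let $\theta$ be singular, and let $\varepsilon=\pm1$ be such that the leading term of $\varepsilon\alpha$ is negative on $\theta$. Denote by $\theta\pm$ directions slightly larger and smaller than $\theta$. For $\lvert\arg z-\theta\rvert<\pi/(2p-2)$ we have
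\begin{equation}\label{horn}
\alpha^{\theta+}=h^\theta(\alpha^{\theta-}),\qquad h^\theta(\zeta)=\zeta+\sum_{m\geq1}\gamma_m e^{\varepsilon m\zeta},
\end{equation}
where the \emph{horn map} $h^\theta$ converges for small $|e^{\varepsilon\zeta}|$. In the variable $x=e^\zeta$ it is the time-one map of a formal vector field: there are unique $a^\theta_m\in\C$, $m\in\Z$, vanishing unless $\varepsilon m>0$, such that
\begin{equation}\label{hornlog}
x\exp\Big(\sum_{m\geq1}\gamma_mx^{\varepsilon m}\Big)=\exp\Big(\sum_m a_m^\theta\, x^{m+1}\frac{d}{dx}\Big)x
\end{equation}
in $x\C[[x^\varepsilon]]$. For non-singular $\theta$ we put $a_m^\theta=0$.

Part (b) of the next lemma is a continuation argument in the tradition of \cite{Baker64,Szekeres}. It is a weak form of the familiar principle that horn maps of global maps have natural boundaries; cf.\ \cite{Ecalle,Epstein}.

\begin{lemma}\label{nonexc}
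\textup{(a)} If $f$ is not exceptional, then there are $\theta,\theta'$ and $0<|m|<|m'|$ with $a_m^\theta\neq0$ and $a_{m'}^{\theta'}\neq0$.

\textup{(b)} If $f$ is meromorphic in $\C$ and not a M\"obius transformation, then $f$ is not exceptional.
\end{lemma}

\begin{proof}
(a) Otherwise there is $m_0\geq1$ such that $a_m^\theta=0$ whenever $|m|\neq m_0$. The vector field in \eqref{hornlog} is then constant in the coordinate $x^{-\varepsilon m_0}$. So $\exp(-\varepsilon m_0\alpha^{\theta+})-\exp(-\varepsilon m_0\alpha^{\theta-})$ is constant for each singular $\theta$, and $f$ is exceptional.

(b) The Julia set of $f$ is perfect and contains $0$; see \cite{Bergweiler}. It misses the attracting petals, so some repelling petal $U$ contains uncountably many of its points. Let $\alpha_{\rm rep}$ and $\alpha_{\rm att}$ be the functions $\alpha^\theta$ belonging to $U$ and to an adjacent attracting petal. Suppose that $e^{m\alpha_{\rm att}}=M(e^{m\alpha_{\rm rep}})$ on an overlap, with $m\geq1$ and a M\"obius transformation $M$.

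The set $E$ of points of $U$ which are poles of an iterate of $f$, or zeros or poles of $M(e^{m\alpha_{\rm rep}})$, is countable. Hence there is a path in $U\setminus E$ from the overlap to a point $z_0$ of the Julia set. Along this path $\alpha_{\rm att}$ continues analytically, and the continuation is bounded. For a large integer $a$, both sides of
\[
f^a=\alpha_{\rm att}^{-1}(\alpha_{\rm att}+2\pi i a)
\]
therefore continue along the path. Thus $f^a(z_0)$ lies in an attracting petal, a contradiction.
\end{proof}

\subsection{Exponentially small functions}
A holomorphic function is \emph{$\kappa$-small} at a direction if it is $O(\exp(-c|t|^{-\kappa}))$, for some $c>0$, on a sector around that direction. By \emph{$\infty$-small} we mean identically zero. By \eqref{horn}, the difference $\alpha^\theta-\alpha^{\theta'}$ and its derivatives are $(p-1)$-small at each direction where both functions are defined.

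Part (i) below follows from the Ramis--Sibuya theorem. Part (ii) is the relative Watson lemma of Malgrange and Ramis \cite{MR}, and for $\kappa'=\infty$ it is Watson's lemma. See also \cite{Loday} for both parts.

\begin{theorem}\label{watson}
Let $1\leq\kappa<\kappa'\leq\infty$. Let $I$ be a set of directions covered by open intervals $I_a$, and let $g_a$ be holomorphic on the sector over $I_a$. All smallness conditions below refer to the directions in $I$ at which the functions concerned are defined.
\begin{enumerate}
\item[(i)] If $I=\R/2\pi\Z$, the $g_a$ have asymptotic expansion $0$, and the $g_a-g_b$ are $\kappa$-small, then the $g_a$ are $\kappa$-small.
\item[(ii)] If $I$ is a closed interval of length $\pi/\kappa$, the $g_a$ are $\kappa$-small, and the $g_a-g_b$ are $\kappa'$-small, then the $g_a$ are $\kappa'$-small.
\end{enumerate}
\end{theorem}

\subsection{Formal arcs}\label{arcs}
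From now on $t$ is a single variable. We use Hensel's lemma in the following form. Let $\Lambda$ be $\C$ or $\C[\tau]$, let $G\in\Lambda[[t,v_1,\dots,v_\rho]]^\rho$, and let $w\in(t\Lambda[[t]])^\rho$. Suppose that $\det(\partial G/\partial v)(t,w)$ is $t^\mu$ times a unit and that $G(t,w)\equiv0\bmod t^{\mu+M}$, where $M>\mu$. Then $G(t,\cdot)$ has a unique zero congruent to $w$ modulo $t^M$.

\begin{lemma}\label{link}
Suppose that $u_1$ and $u_2$ are not linked.

\textup{(a)} If $u_1,u_2\in\C[[t]]$, then there is $M$ such that series $\tilde u_1\equiv u_1$ and $\tilde u_2\equiv u_2\bmod t^M$ are never linked.

\textup{(b)} If $u_1,u_2\in\C[[z_1,\dots,z_d]]$ and $\eta_1\in\Q\eta_2$, and if $\psi\in(t\C[[t]])^d$ is such that $u_1(\psi)u_2(\psi)\neq0$, then $u_1(\psi)$ and $u_2(\psi)$ are not linked.
\end{lemma}

\begin{proof}
(a) If the Laurent series $\eta_1/\eta_2$ is not a rational constant, then one of its coefficients shows this, and the claim follows. So let $\eta_1=q\eta_2$ with $q\in\Q$, let $M$ be large, and suppose that $\tilde u_1,\tilde u_2$ are linked. Then $\tilde\eta_1=q\tilde\eta_2$ with the same $q$. Write $\tilde u_1=u_1\circ\sigma$, where $\sigma$ agrees with $t$ to high order, and put $U=u_2\circ\sigma$. Then $dU/\phi_2(U)=\tilde\eta_2$. Hence
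\[
\alpha_2(U)-\alpha_2(\tilde u_2)=2\pi i\,\frac{U-\tilde u_2}{\phi_2(U)}\,\big(1+O(t)\big)
\]
is constant, where $\alpha_2$ is the series $\alpha$ of $f_2$. The right side vanishes at $t=0$, so $U=\tilde u_2$. A convergent relation between $\tilde u_1$ and $\tilde u_2$ is therefore also one between $u_1$ and $u_2$, a contradiction.

(b) Let $\mathfrak m$ be the maximal ideal of the localization of $\C[[z_1,\dots,z_d]]$ at the kernel of $g\mapsto g(\psi)$, and let $Z=\{g\in\mathfrak m: dg\wedge du_1=0\}$. Since $u_1(\psi)$ is not constant, some partial derivative of $u_1$ is a unit of this local ring. For $g\in Z$ we can thus write $dg=g_1\,du_1$ with $g_1$ in the local ring. Pulling back by $\psi$ gives $g_1\in\mathfrak m$, and applying $d$ gives $g_1\in Z$. So the ideal generated by $Z$ is stable under partial differentiation.

Suppose that $H(u_1(\psi),u_2(\psi))=0$ with $H\neq0$ convergent. Then $g=H(u_1,u_2)$ belongs to $Z$. All derivatives of $g$ thus vanish on $\psi$, and hence at the origin. So $g=0$, a contradiction.
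\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{pf2}

\subsection{Reduction to one variable}
Let $v=(v_1,\dots,v_N)$. For $w\in(t\C[[t]])^N$ let $T(w)$ be the space of all $b\in\C((t))^N$ such that
\[
\sum_{\nu=1}^N b_\nu\frac{\partial H}{\partial v_\nu}(t,w)=0\qquad\text{for all $H\in\C\{t,v\}$ with $H(t,w)=0$.}
\]
We shall prove the following statement.

\begin{prop}
Suppose that no $f_j$ is exceptional. Let $w\in(t\C[[t]])^N$ be such that $u_1=w_1,\dots,u_n=w_n$ are non-zero and no two of them are linked. Suppose that for all $j$ and $l<r$ there is an index $\nu(j,l)$ with
\begin{equation}\label{contain}
w_{\nu(j,l)}=\phi_j^{(l)}(u_j)-\phi_j^{(l)}(0).
\end{equation}
Then $\dim T(w)\geq nr$.
\end{prop}

Let us deduce Theorem~\ref{thm2} from it. Let $w_1,\dots,w_N$ generate $A$. By the Jacobian criterion there are $N-\dim A$ convergent relations $H(w)=0$ whose gradients at $w$ are linearly independent. If we append to $w$ a series without constant term which is algebraic over $A$, then $N$ increases by one, and an equation of least degree for this series provides one more such relation. So we may assume that $w_j=u_j$ and that \eqref{contain} holds, while still having $N-\dim A$ relations $H$ with independent gradients.

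Choose a set $S$ of $\rank A$ indices such that the $dw_\nu$, $\nu\in S$, are independent. The gradients of the $H$ annihilate the columns of $\partial w/\partial z$. Hence they remain independent when the gradients of the $v_\nu$, $\nu\in S$, are added. Each of these two independence statements is witnessed by a non-zero minor.

Consider arcs $\psi(t)=at+bt^2$ with $a,b\in\C^d$. A non-zero formal series or $1$-form has non-zero pull-back for $(a,b)$ outside a proper algebraic set. Indeed, by scaling $(a,b)$ it suffices to check this for a homogeneous part, and $\psi(1)$, $\psi'(1)$ can be prescribed arbitrarily. We may therefore choose $\psi$ such that the two minors, the $u_j$, and all non-zero forms $\eta_j-q\eta_k$ with $q\in\Q$ have non-zero pull-backs. By Lemma~\ref{link}(b), no two $u_j(\psi)$ are linked.

By Hensel's lemma we can change $\psi$, in arbitrarily high order, into a formal arc for which the $w_\nu(\psi)$, $\nu\in S$, are polynomials in $t$. The minors remain non-zero, and by Lemma~\ref{link}(a) the Proposition applies to $w(\psi)$. The relations $H$ and $v_\nu-w_\nu(\psi(t))$, $\nu\in S$, now give
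\[
nr\leq\dim T(w(\psi))\leq N-(N-\dim A)-\rank A,
\]
which is \eqref{AS}. The rest of this section proves the Proposition.

\subsection{Reduction to a non-degenerate system}
Let $\cB$ be the polynomial ring over $\C\{t,v\}$ in indeterminates $y_{j,l}$. It carries the commuting derivations
\[
D_j=\frac{\partial}{\partial v_j}+\sum_l y_{j,l+1}\frac{\partial}{\partial y_{j,l}}\quad(j\leq n),\qquad D_\nu=\frac{\partial}{\partial v_\nu}\quad(n<\nu\leq N).
\]
Let $\ev_w\colon\cB\to\C[[t]]$ be the substitution $v=w$, $y_{j,l}=\phi_j^{(l)}(w_j)$, and let $\fp_w$ be its kernel. Call $w$ \emph{regular} if there is $G=(G_1,\dots,G_N)$ with entries in $\fp_w$ such that $\det(D_\nu G_{\nu'})\notin\fp_w$. The following argument is of a well-known type; compare \cite{Wilkie}.

\begin{lemma}\label{regular}
For all $w$ and $M$ there is a regular $\tilde w\equiv w\bmod t^M$ with $\fp_w\subseteq\fp_{\tilde w}$.
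\end{lemma}

\begin{proof}
Choose $G_1,\dots,G_\rho\in\fp_w$ and a set $S$ of $\rho$ indices such that $J=\det(D_\nu G_a)_{\nu\in S,\,a\leq\rho}$ is not in $\fp_w$, with $\rho\geq0$ maximal. For $\nu\notin S$ and $F\in\cB$, let $\delta_\nu F$ be the determinant obtained by bordering $J$ with the function $F$ and the derivation $D_\nu$. By maximality, $\delta_\nu\fp_w\subseteq\fp_w$.

For $\nu\notin S$ let $\tilde w_\nu$ be a Taylor polynomial of $w_\nu$ of high degree, and put $W_\nu=w_\nu+\tau(\tilde w_\nu-w_\nu)$. Hensel's lemma yields $W_\nu\in\C[\tau][[t]]$ for $\nu\in S$ such that $\ev_WG_a=0$ for all $a$, the tuple $W$ agrees with $w$ to high order in $t$, and $W|_{\tau=0}=w$. By Cramer's rule,
\[
\ev_W(J)\,\frac{\partial}{\partial\tau}\ev_W(F)=\sum_{\nu\notin S}(\tilde w_\nu-w_\nu)\ev_W(\delta_\nu F).
\]
Now $\tau$ divides every element of $\ev_W(\fp_w)$, but not $\ev_W(J)$. The displayed identity shows inductively that every power of $\tau$ divides every element of $\ev_W(\fp_w)$. Thus $\ev_W(\fp_w)=0$. Put $\tilde w=W|_{\tau=1}$. The $G_a$ together with the $v_\nu-\tilde w_\nu(t)$, $\nu\notin S$, show that $\tilde w$ is regular.
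\end{proof}

For large $M$, the tuple $\tilde w$ satisfies the hypotheses of the Proposition, by Lemma~\ref{link}(a) and because \eqref{contain} is expressed by elements of $\fp_w$. Also $\dim T(\tilde w)\leq\dim T(w)$, since a non-zero minor stays non-zero. So we assume from now on that $w$ is regular. We fix $G$ as in the definition, write $\ev=\ev_w$ and $J=\det(D_\nu G_{\nu'})$, and let $\mu$ be the order of $\ev J$.

\subsection{Summation of relations}\label{summation}
Let $p_j$ and $\alpha_j$ be attached to $f_j$ as in \S\ref{fatou}. Write $u_j=c_jt^{e_j}+\cdots$ with $c_j\neq0$, and fix $\log c_j$. Then
\[
\alpha_j(u_j)=Q_j+\lambda_j\log t+\beta_j,
\]
where $\lambda_j\in\C$, $\beta_j\in\C[[t]]$, and $Q_j\in t^{-1}\C[t^{-1}]$ has degree $\kappa_j=e_j(p_j-1)$. We label directions in the $t$-plane: $\alpha_j^\theta$, $\phi_j^\theta$, $h_j^\theta$ and $a_{j,m}^\theta$ denote the objects attached to $f_j$ and the direction $\im\log c_j+e_j\theta$. Thus $\theta$ is \emph{singular for $j$} when the leading term of $Q_j$ is real on it.

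Let $\K\supseteq\C((t))$ be the field of Hahn series in $t$ with exponents in $\C$, ordered lexicographically by real and imaginary part. Put $X_j=t^{\lambda_j}e^{\beta_j}\in\K$. With new indeterminates $x_j$ let
\[
\cR=\cB\big[J^{-1},\ y_{j,0}^{-1},\ x_j,\ x_j^{-1}:1\leq j\leq n\big].
\]
Extend the $D_\nu$ and $\ev$ to $\cR$ by
\[
D_jx_j=2\pi i\,x_j/y_{j,0},\qquad D_\nu x_j=0\quad(\nu\neq j),\qquad \ev x_j=X_j .
\]
We grade $\cR$ by the additive group $t^{-1}\C[t^{-1}]$, giving degree $0$ to $\cB$ and degree $Q_j$ to $x_j$. Let $\fP$ be the ideal spanned by the homogeneous elements of the kernel of $\ev$.

Consider tuples $\Theta=(\theta_1,\dots,\theta_n)$ with $\theta_j$ non-singular for $j$. Call $\Theta$ \emph{valid} at a direction $\vartheta$ if, for each $j$, the sector of $\alpha_j^{\theta_j}$ contains the direction $\im\log c_j+e_j\vartheta$. This is an open condition on $\vartheta$, and it holds if $|\vartheta-\theta_j|\leq\pi/(2\kappa_j)$ for all $j$. For $F\in\cR$ define $F^\Theta(t,v)$ by substituting
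\[
y_{j,l}=(\phi_j^{\theta_j})^{(l)}(v_j),\qquad x_j=\exp\alpha_j^{\theta_j}(v_j).
\]

Fix an integer $L$ greater than $\mu$ and all $e_jp_j$. Let $w^0$ be the Taylor polynomial of $w$ of degree $2L$, and let $B_t$ be the closed ball of radius $|t|^L$ about $w^0(t)$. Let $t$ be small, with argument near a direction at which $\Theta$ is valid. On $B_t$ we have $\alpha_j^{\theta_j}(v_j)=Q_j(t)+\lambda_j\log t+O(1)$, and the second derivatives of $G^\Theta$ are bounded. At the centre of $B_t$ we have $G^\Theta=O(t^{2L+1})$, and the Jacobian matrix $\Gamma_t$ of $G^\Theta$ there satisfies $\Gamma_t^{-1}=O(t^{-\mu})$. Hence
\[
v\mapsto v-\Gamma_t^{-1}G^\Theta(t,v)
\]
maps $B_t$ into itself, with Lipschitz constant $O(t^{L-\mu})$. So $G^\Theta(t,\cdot)$ has a unique zero $w^\Theta(t)$ in $B_t$. It is holomorphic in $t$, and
\begin{equation}\label{newton}
|v-w^\Theta(t)|\leq C|t|^{-\mu}\,|G^\Theta(t,v)|\qquad(v\in B_t).
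\end{equation}
Taking for $v$ higher Taylor polynomials of $w$, we see that $w^\Theta$ has the asymptotic expansion $w$. Taking $v=w^{\Theta'}(t)$, we obtain:
\begin{equation}\label{differ}
\begin{gathered}
\text{if $\Theta,\Theta'$ are valid at $\vartheta$, and $\theta_j=\theta_j'$ whenever $\kappa_j<\kappa$,}\\
\text{then $w^\Theta-w^{\Theta'}$ is $\kappa$-small at $\vartheta$.}
\end{gathered}
\end{equation}
We put $F^\Theta(t)=F^\Theta(t,w^\Theta(t))$, and abbreviate $(\theta,\dots,\theta)$ to $\theta$.

\begin{lemma}\label{sum}
If $F\in\fP$ and $\theta$ is non-singular for all $j$, then $F^\theta(t)\equiv0$.
\end{lemma}

\begin{proof}
We may assume that $F$ is a homogeneous Laurent polynomial in $x_1,\dots,x_n$ with coefficients in $\cB$. Powers $t^\lambda$ with exponents distinct modulo $\Z$ are linearly independent over $\C((t))$. So we may also assume that $\sum m_j\lambda_j$ is the same modulo $\Z$ for all monomials $x_1^{m_1}\cdots x_n^{m_n}$ of $F$. After division by one of these monomials, all of them satisfy $\sum m_jQ_j=0$ and $\sum m_j\lambda_j\in\N$. Then each $F^\Theta(t)$ has the asymptotic expansion $\ev F=0$, and is unchanged when $2\pi$ is added to $\arg t$ and to all $\theta_j$. Moreover, \eqref{differ} also holds for $F^\Theta-F^{\Theta'}$.

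We prove the following for $\kappa\in\{\kappa_1,\dots,\kappa_n,\infty\}$, in increasing order:
\begin{quote}
$F^\Theta$ is $\kappa$-small at $\vartheta$, provided that $|\vartheta-\theta|\leq\pi/(2\kappa)$, that $\Theta$ is valid at $\vartheta$, and that $\theta_j=\theta$ whenever $\kappa_j<\kappa$.
\end{quote}
For the least $\kappa$ this follows from Theorem~\ref{watson}(i). Suppose it holds for $\kappa$, and let $\kappa'$ be the next value. Consider the $\Theta$ with $\theta_j=\theta$ whenever $\kappa_j\leq\kappa$. At each $\vartheta$ with $|\vartheta-\theta|\leq\pi/(2\kappa)$ one of them is valid. The corresponding $F^\Theta$ are $\kappa$-small there, and their differences are $\kappa'$-small. Theorem~\ref{watson}(ii) gives the assertion for $\kappa'$. The case $\kappa=\infty$ is the lemma.
\end{proof}

\subsection{Derivations preserving the relations}
For $m\in\Z$ let $\xi_{j,m}$ be the derivation of $\cR$ which annihilates $\C\{t,v\}$ and all $x_k,y_{k,l}$ with $k\neq j$, and satisfies
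\[
\xi_{j,m}x_j=x_j^{m+1},\qquad \xi_{j,m}y_{j,l}=-m\,D_j^l(x_j^my_{j,0}).
\]
Checking on generators shows that $\xi_{j,m}$ commutes with every $D_\nu$. Since
\begin{equation}\label{yfromx}
y_{j,l}=D_j^l\big(2\pi i\,x_j/D_jx_j\big),
\end{equation}
brackets of these derivations are determined by their values on the $x_j$. Thus
\begin{equation}\label{witt}
[\xi_{j,m},\xi_{j,m'}]=(m'-m)\,\xi_{j,m+m'},\qquad[\xi_{j,m},\xi_{k,m'}]=0\quad(j\neq k).
\end{equation}

Let $\xi$ be a $\C$-linear combination of the $\xi_{j,m}$. As $J$ is a unit, there are unique $b_\nu\in\cR$ such that
\[
\xi^\sharp=\xi+\sum_\nu b_\nu D_\nu
\]
annihilates $G$. Note that $b_\nu=\xi^\sharp v_\nu$, and that $\xi_{j,m}^\sharp$ is homogeneous of degree $mQ_j$. We have $[\xi^\sharp,\tilde\xi^\sharp]=[\xi,\tilde\xi]^\sharp$, because the left side annihilates $G$ and differs from $[\xi,\tilde\xi]$ by an $\cR$-linear combination of the $D_\nu$. Hence
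\[
\fg=\{\xi:\xi^\sharp\fP\subseteq\fP\}
\]
is a Lie algebra.

\begin{lemma}\label{stokes}
For every direction $\theta$ and every $\omega\in t^{-1}\C[t^{-1}]$, the finite sum
\[
\xi_{\theta,\omega}=\sum_{(j,m):\ mQ_j=\omega}a_{j,m}^\theta\,\xi_{j,m}
\]
belongs to $\fg$.
\end{lemma}

\begin{proof}
Let $E$ be the set of $j$ for which $\theta$ is singular; we may assume $E\neq\emptyset$. For $j\in E$ let $\varepsilon_j$ and $\gamma_{j,m}$ be as in \eqref{horn}. We write superscripts $\pm$ for $\theta\pm$, and keep $t$ in a narrow sector around $\theta$. There $\re(\varepsilon_jQ_j(t))\leq-c/|t|$ for $j\in E$, with some $c>0$. Introduce variables $s=(s_j)_{j\in E}$ and the derivation
\[
\Xi=\sum_{j\in E}\sum_m a_{j,m}^\theta\,s_j^{|m|}\,\xi_{j,m}
\]
of $\cR[[s]]$, and define $\Xi^\sharp$ termwise. Let $F\in\fP$ be homogeneous of degree $Q$, and write
\[
\exp(\Xi^\sharp)F=\sum_{\mathbf m\in\N^E}F_{\mathbf m}s^{\mathbf m},\qquad \omega(\mathbf m)=\sum_{j\in E}m_j\varepsilon_jQ_j .
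\]
Then $F_{\mathbf m}$ is homogeneous of degree $Q+\omega(\mathbf m)$. When evaluating elements of $\cR$ below, we work in the subring whose coefficients are holomorphic on a fixed polydisc, chosen so that this subring contains $F$ and the entries of $G$. It is stable under all our derivations. In particular, the $F_{\mathbf m}^-(t)$ are holomorphic on a common sector.

\smallskip
\emph{Step 1: interpolation between the two sums.} For $j\in E$ put
\[
\alpha_j^s=\alpha_j^-+\sum_{m\geq1}\gamma_{j,m}\,s_j^m\exp(\varepsilon_jm\alpha_j^-),
\]
and put $\alpha_j^s=\alpha_j^-$ for $j\notin E$. Define $F^s(t,v)$ as before, using $\alpha_j^s$ and $\phi_j^s=2\pi i/(\alpha_j^s)'$. Let $v\in B_t$ and
\[
|s_j|\leq R_j(t):=|t|^K\,\big|e^{-\varepsilon_jQ_j(t)}\big|\qquad(j\in E).
\]
Then $s_j\exp(\varepsilon_j\alpha_j^-(v_j))=O(|t|^{K-|\lambda_j|})$, and each differentiation in $v_j$ costs at most a factor $O(|t|^{-e_jp_j})$. So, by taking $K$ large, we make any given finite number of derivatives of $\alpha_j^s-\alpha_j^-$ and $\phi_j^s-\phi_j^-$ smaller than any given power of $|t|$.

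For such $K$ the contraction argument of \S\ref{summation} applies to $G^s$. It gives a unique zero $w^s(t)\in B_t$, holomorphic in $s$. The function $F^s(t)=F^s(t,w^s(t))$ satisfies
\begin{equation}\label{bound}
|F^s(t)|\leq|t|^{-K'}\big|e^{Q(t)}\big|
\end{equation}
for some $K'$. For small $t$ all $R_j(t)$ exceed $2$. The values $s=0$ and $s=(1,\dots,1)$ give $F^-(t)$ and $F^+(t)$, respectively.

\smallskip
\emph{Step 2: the Taylor series of $F^s(t)$ in $s$ is $\sum F_{\mathbf m}^-(t)s^{\mathbf m}$.} Fix $t$. For every $H$ in our subring, the Taylor series of $H^s(t,v)$ in $s$ is $(\exp(\Xi)H)^-(t,v)$. This is trivial for $H\in\C\{t,v\}$, and for $H=x_j$ it follows from \eqref{hornlog} by rescaling $x$. It follows in general from \eqref{yfromx}, since both sides are ring homomorphisms turning $D_\nu$ into $\partial/\partial v_\nu$.

Define $\C[[s]]$-linear homomorphisms with values in $\C[\tau][[s]]$ by
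\[
\Phi(H)=\big(\exp(\tau\Xi^\sharp)H\big)^-(t),\qquad \Psi(H)=\big(\exp(\tau\Xi)H\big)^-(t,V),\quad\text{where } V=\Phi(v).
\]
In $\Psi$ we expand about $V|_{s=0}=w^-(t)$. With $b_\nu=\Xi^\sharp v_\nu$ we have $\partial_\tau V_\nu=\Phi(b_\nu)$, and hence
\begin{align*}
\partial_\tau\Phi(H)&=\Phi(\Xi H)+\sum_\nu\Phi(b_\nu)\,\Phi(D_\nu H),\\
\partial_\tau\Psi(H)&=\Psi(\Xi H)+\sum_\nu\Phi(b_\nu)\,\Psi(D_\nu H).
\end{align*}
Now $\Phi=\Psi$ at $\tau=0$, while $\Xi H$ and the $b_\nu$ vanish at $s=0$. By induction, $\Phi\equiv\Psi$ modulo every power of the ideal $(s)$. So $\Phi=\Psi$.

Put $\tau=1$. Since $\Xi^\sharp G=0$, we obtain $G^s(t,V)=G^-(t)=0$. By the uniqueness of formal implicit functions, $V$ is the Taylor series of $w^s(t)$. The identity $\Phi(F)=\Psi(F)$ is now the claim.

\smallskip
\emph{Step 3: separation of exponentials.} Lemma~\ref{sum}, Step~2 and Cauchy's estimates applied to \eqref{bound} give
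\begin{equation}\label{cauchy}
0=F^+(t)=\sum_{\mathbf m}F_{\mathbf m}^-(t),\qquad|F_{\mathbf m}^-(t)|\leq|t|^{-K'}\big|e^{Q(t)}\big|\prod_{j\in E}R_j(t)^{-m_j}.
\end{equation}
As the $\re(\varepsilon_jQ_j(t))$ are negative, the map $\mathbf m\mapsto\omega(\mathbf m)$ has finite fibres and vanishes only at $0$. Let $\Omega$ be its image. For $\omega\in\Omega$, let $\sigma_\omega$ be the sum of the coefficients of $s^{\mathbf m}$ in the operator $\exp(\Xi^\sharp)$, taken over all $\mathbf m$ with $\omega(\mathbf m)=\omega$. We claim that $\sigma_\omega F\in\fP$ for all $\omega\in\Omega$.

Otherwise the set $\cM=\{\mathbf m:\sigma_{\omega(\mathbf m)}F\notin\fP\}$ is not empty. By Lemma~\ref{sum} the fibres outside $\cM$ contribute zero to the sum in \eqref{cauchy}. Hence
\begin{equation}\label{rest}
\sum_{\mathbf m\in\cM}F_{\mathbf m}^-(t)=0 .
\end{equation}
Choose a ray in our sector on which no difference of two distinct elements of $\Omega$ has a purely imaginary leading term. This excludes only countably many rays. Write $\omega\prec\omega'$ if $\re(\omega-\omega')\to-\infty$ along the ray. This is a total order on $\Omega$, compatible with addition, and $\varepsilon_jQ_j\prec0$. By Dickson's lemma, a subset of $\N^E$ has only finitely many minimal elements for the componentwise order. Consequently $\omega(\cM)$ has a largest element $\omega_*$.

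Apply Dickson's lemma also to $\cM'=\{\mathbf m\in\cM:\omega(\mathbf m)\neq\omega_*\}$, and sum the bounds in \eqref{cauchy} as a geometric series above each of its minimal elements. This gives
\[
\sum_{\mathbf m\in\cM'}|F_{\mathbf m}^-(t)|=O\big(|e^{Q+\omega_*}|\,e^{-c'/|t|}\big)
\]
on the ray, for some $c'>0$. By \eqref{rest}, the function $g=e^{-Q-\omega_*}(\sigma_{\omega_*}F)^-$ is $O(e^{-c'/|t|})$ there.

On the other hand, $g$ has the asymptotic expansion $\ev(\sigma_{\omega_*}F)$, which is a non-zero finite sum of elements of spaces $t^\lambda\C((t))$. Let $a$ be the least real part of an exponent occurring in it. On the ray, $|t|^{-a}g(t)$ is a non-zero trigonometric polynomial in $\log|t|$ with real frequencies, plus $o(1)$. So it does not tend to $0$. This contradiction proves the claim.

\smallskip
\emph{Step 4: taking logarithms.} We have shown that every $\sigma_\omega$ preserves $\fP$. Since $\Xi^\sharp=\log\exp\Xi^\sharp$,
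\[
\xi_{\theta,\omega}^\sharp=\sum_{a\geq1}\frac{(-1)^{a-1}}{a}\sum_{\substack{\omega_1+\dots+\omega_a=\omega\\ \omega_1,\dots,\omega_a\in\Omega\setminus\{0\}}}\sigma_{\omega_1}\cdots\sigma_{\omega_a}.
\]
This sum is finite, and the lemma follows.
\end{proof}

\subsection{Conclusion of the proof}
Let $\xi\in\fg$ and $b=\ev(\xi^\sharp v)\in\K^N$. Every $H\in\C\{t,v\}$ with $H(t,w)=0$ lies in $\fP$, so $\ev(\xi^\sharp H)=0$. This says that $b\in T(w)\otimes_{\C((t))}\K$. By \eqref{contain}, the element $y_{j,l}-\phi_j^{(l)}(0)-v_{\nu(j,l)}$ also lies in $\fP$ for $l<r$. Applying $\xi^\sharp$ to it yields
\[
\ev(\xi y_{j,l})=b_{\nu(j,l)}-\phi_j^{(l+1)}(u_j)\,b_j .
\]
Hence the vectors $(\ev(\xi y_{j,l}))_{j,\,l<r}$, $\xi\in\fg$, span a subspace of $\K^{nr}$ of dimension at most $\dim T(w)$.

Suppose that $\dim T(w)<nr$. Then these vectors satisfy a non-trivial linear equation over $\K$. By the definition of $\xi_{j,m}$ we have $\ev(\xi_{j,m}y_{j,l})=X_j^mP_{j,l}(m)$, where $P_{j,l}$ is a polynomial over $\K$ of degree exactly $l+1$. So there are polynomials $P_1^0,\dots,P_n^0$ over $\K$, not all zero, such that
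\begin{equation}\label{linrel}
\sum_{j,m}a_{j,m}X_j^mP_j^0(m)=0\qquad\text{whenever }\sum_{j,m}a_{j,m}\xi_{j,m}\in\fg .
\end{equation}
We may assume that $P_1^0\neq0$.

Let $I$ be the set of $j$ such that $Q_j=d_jQ_1$ for some $d_j\in\Q$. For $q\in\Q$ let $\fg_q$ consist of the elements of $\fg$ of the form $\xi=\sum_{j\in I}a_j\xi_{j,q/d_j}$, and for such $\xi$ put
\[
\chi_j(\xi)=d_j^{-1}a_jX_j^{q/d_j}\qquad(j\in I).
\]
Here and below, terms with a non-integral index are zero. By Lemma~\ref{stokes}, $\xi_{\theta,qQ_1}\in\fg_q$. By \eqref{witt}, for $\xi\in\fg_q$ and $\xi'\in\fg_{q'}$ we have
\begin{equation}\label{char}
[\xi,\xi']\in\fg_{q+q'},\qquad\chi_j([\xi,\xi'])=(q'-q)\,\chi_j(\xi)\chi_j(\xi').
\end{equation}
The two hypotheses of the Proposition enter through the following claims.

\smallskip
\emph{Claim 1. There are $q$ of arbitrarily large modulus with $\chi_1\neq0$ on $\fg_q$.}

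By Lemma~\ref{nonexc}(a), $\chi_1\neq0$ on $\fg_m$ and on $\fg_{m'}$ for some $0<|m|<|m'|$. Since $m+am'\neq m'$ for all $a\in\N$, it follows inductively from \eqref{char} that $\chi_1\neq0$ on $\fg_{m+am'}$ for all $a\in\N$.

\smallskip
\emph{Claim 2. For each $k\in I\setminus\{1\}$ there is $q$ with $\chi_k\neq\chi_1$ on $\fg_q$.}

Suppose not. Then
\begin{equation}\label{same}
a_{1,q}^\theta X_1^q=d_k^{-1}a_{k,q/d_k}^\theta X_k^{q/d_k}\qquad\text{for all $\theta$ and $q$.}
\end{equation}
The left side is non-zero for some $\theta$ and $q\neq0$. For this $q$ the quotient $X_k^{q/d_k}/X_1^q$ is constant. So $\lambda_k=d_k\lambda_1$ and $\beta_k=d_k\beta_1+c$ with $c\in\C$; that is,
\begin{equation}\label{abel}
\alpha_k(u_k)=d_k\alpha_1(u_1)+c .
\end{equation}
In particular $\eta_k=d_k\eta_1$. Moreover, \eqref{same} now reads $d_ka_{1,q}^\theta=e^{cq/d_k}a_{k,q/d_k}^\theta$. This means that $\zeta\mapsto d_k\zeta+c$ carries the formal vector field $\sum_m a_{1,m}^\theta e^{m\zeta}\,d/d\zeta$ to $\sum_m a_{k,m}^\theta e^{m\zeta}\,d/d\zeta$. The indices $1$ and $k$ have the same singular directions, and for each of them we obtain, on passing to time-one maps,
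\begin{equation}\label{conj}
h_k^\theta(d_k\zeta+c)=d_kh_1^\theta(\zeta)+c .
\end{equation}

Choose the formal parameter $z=t+O(t^2)$ for which $u_1=c_1z^{e_1}$, and write $u_k=U(z)$. For $\theta$ non-singular for $1$, consider the equation
\begin{equation}\label{glue}
\alpha_k^\theta(Y)=d_k\alpha_1^\theta(c_1z^{e_1})+c,\qquad Y=c_kz^{e_k}W,
\end{equation}
on the sector where its right side is defined. After multiplication by $z^{\kappa_1}$, the difference of the two sides tends, as $z\to0$, to a non-zero multiple of $W^{1-p_k}-1$, uniformly for $W$ near $1$. So there is a unique solution $Y=U^\theta(z)$ with $W$ near $1$. Since the limiting zero is simple, \eqref{abel} shows that $U^\theta$ has the asymptotic expansion $U$.

If $\theta$ is singular for $1$, then by \eqref{conj} the function $U^{\theta-}$ also solves \eqref{glue} for $\theta+$. Thus $U^{\theta-}=U^{\theta+}$ near $\theta$. Adding $2\pi$ to $\theta$ and $\arg z$ changes both sides of \eqref{glue} by the same constant, as $\lambda_k=d_k\lambda_1$. Hence the $U^\theta$ define one bounded holomorphic function on a punctured disc, and $U$ converges. The pair $(u_1,u_k)$ therefore lies on the analytic curve parametrized by $(c_1z^{e_1},U(z))$. So $u_1$ and $u_k$ are linked, contrary to the hypothesis. This proves Claim~2.

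\smallskip
Now consider families $(P_j)_{j\in I}$ of polynomials over $\K$ with $P_1\neq0$ such that
\begin{equation}\label{final}
\sum_{j\in I}P_j(q)\chi_j(\xi)=0\qquad\text{for all $\xi\in\fg_q$, whenever $|q|$ is large.}
\end{equation}
By \eqref{linrel}, $P_j(q)=d_jP_j^0(q/d_j)$ is such a family. Choose one for which $\sum_j\deg P_j$ is minimal, where $\deg0=-1$. By Claim~1, $P_k\neq0$ for some $k\neq1$. By Claim~2 there are $q'$ and $\xi'\in\fg_{q'}$ with $\chi_k(\xi')\neq\chi_1(\xi')$. Applying \eqref{final} to $[\xi,\xi']$ and using \eqref{char}, we see that \eqref{final} also holds for
\[
\tilde P_j(q)=\chi_j(\xi')P_j(q+q')-\chi_k(\xi')P_j(q).
\]
Here $\deg\tilde P_1=\deg P_1$ and $\deg\tilde P_k<\deg P_k$, and no degree has increased. This contradicts minimality. The Proposition and Theorem~\ref{thm2} are proved. \qed

\begin{rem}
Both hypotheses of Theorem~\ref{thm2} are necessary. Suppose that $f_k$ is exceptional, or that $u_k$ is linked to some $u_j$. Let $A$ be generated, after removal of constant terms, by $u_1,\dots,u_n$, by $\phi_k(u_k)$ and $\phi_k'(u_k)$, and by the $\phi_a^{(l)}(u_a)$ with $a\neq k$ and $l<r$. Then all $\phi_k^{(l)}(u_k)$ with $l<r$ lie in the fraction field of $A$. In the first case this follows from \eqref{schwarz}. In the second it follows by differentiating $\phi_k(u_k)=q\,\phi_j(u_j)\,du_k/du_j$, since a relation $H(u_j,u_k)=0$ of least order expresses $du_k/du_j$ as a quotient of convergent series in $u_j,u_k$. But $\dim A\leq(n-1)r+n+2$, so \eqref{AS} fails for $r\geq n+2$.
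\end{rem}

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm3}}

\subsection{Proof of Theorem~\ref{thm1}}
Clearly (a) implies (b). Commuting germs have proportional iterative logarithms, so (b) implies (c). Germs with a common iterate have proportional iterative logarithms and hence commute, so (c) implies (d).

Assume (d), and take $u_1=\dots=u_n=z$. If $u_j$ and $u_k$ were linked, then $a\phi_j=\pm b\phi_k$ for some positive integers $a$, $b$. The plus sign gives $f_j^a=f_k^b$, which is excluded. The minus sign gives $f_j^a(f_k^b(z))=z$ near $0$, and thus outside a countable closed subset of $\C$. Then $f_k$ is injective and hence a M\"obius transformation, which is also excluded.

By Lemma~\ref{nonexc}(b), Theorem~\ref{thm2} therefore applies to the analytic subring generated by $z$ and the $\phi_j^{(l)}-\phi_j^{(l)}(0)$ with $l<r$. This ring has $nr+1$ generators and dimension at least $nr+1$. So the generators satisfy no non-zero convergent relation, which is (a). \qed

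\subsection{Proof of Theorem~\ref{thm3}}
Here $j,k$ range over $\{0,\dots,n\}$, and we take $u_j=g_j$. Suppose that $H(g_j,g_k)=0$ with $j<k$ and $H\neq0$ convergent. Then $H(g_j\circ g_k^{-1},z)=0$, so $g_j\circ g_k^{-1}$ converges, by the theorems of Weierstrass and Puiseux. Thus no two $u_j$ are linked.

Let $A_r$ be generated by $z$ and the derivatives of order at most $r$ of $\phi_0,g_1,\dots,g_n$, with their constant terms removed. Since $\phi_j(g_j)=g_j'\phi_0$, the fraction field of $A_r$ contains $\phi_j^{(l)}(g_j)$ for $l<r$. Theorem~\ref{thm2} gives $\dim A_r\geq(n+1)r+1$, while $A_r$ has $(n+1)(r+1)+1$ generators. By the Jacobian criterion, the gradients of the convergent relations among the generators span a space of dimension at most $n+1$, for every $r$.

Suppose that for some $r$ there is a non-zero relation $H$, and choose it of least order at the origin. Then some partial derivative of $H$ is not a relation. By the chain rule, this is so for a variable other than $z$. Hence the linearization of $H$ at $(\phi_0,g_1,\dots,g_n)$ is a non-zero row $\mathcal L$ of linear differential operators over $\C[[z]]$. The successive total derivatives of $H$ are again relations, and their linearizations $(d/dz)^a\circ\mathcal L$ have strictly increasing orders. Their gradients are therefore linearly independent. Taking $a=0,\dots,n+1$ contradicts the bound above for $A_{r+n+1}$. \qed

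\end{document}
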